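# A short proof that the inversion-indel distance can be computed in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Willing, Stoye and Braga proved that the inversion-indel distance of two chromosomes can be computed exactly in quadratic time. Their proof rests on a long enumeration of residual trees. We give a short proof with no enumeration, and improve the running time to linear.

## 1. Introduction

A *chromosome* is a circular sequence of distinct oriented markers, taken up to rotation and reversal. An *inversion* reverses a segment, and an *indel* inserts or deletes a segment. A *scenario* is a sequence of such steps that transforms a chromosome α into a chromosome β, never duplicating a marker and never deleting a marker common to α and β. The *inversion-indel distance* d(α,β) is the length of a shortest scenario.

Let the markers be numbered 1,…,N, and let n of them be common. The case n ≤ 1 is trivial, so we assume n ≥ 2.

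**Previous results.** Hannenhalli and Pevzner [7] solved the problem without indels. Bergeron, Mixtacki and Stoye [2] recast that solution as covering a tree by paths. El-Mabrouk [5] added indels, and gave a heuristic for the case where both insertions and deletions occur. Willing, Zaccaria, Braga and Stoye [9], building on [3], solved the case without *bad components*.

The general case is the main theorem of Willing, Stoye and Braga [8, Theorem 5 and Lemma 4]: d(α,β) can be computed in O(N²) time and space. They express the distance through an optimal cover of a tagged tree. They shrink this tree using five reduction bounds and an exhaustive search for a "solo leaf". They then tabulate optimal covers for 56 leaf compositions, with about three topologies each. I know of no later simplification or speed-up.

**What is new.** We give a short proof of a stronger statement.

> **Theorem 1.** The distance d(α,β) can be computed in O(N) time and space.

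The reductions and tables of [8] are replaced by one exchange argument and one recurrence (Section 3). We also prove the passage from the distance to the cover problem directly (Sections 4 and 5), so no result of [8] is assumed. We import only Facts A and B below. Both are earlier results, and [8] starts from the same two facts.

As in [8], linear chromosomes are handled by closing them with a new common marker, in each of the two possible ways, and taking the smaller distance.

**Credit for ideas.** The tree is from [2], and the tags and costs are from [8, 9]. A three-path exchange similar to ours appears, for a different cover problem, in [6]. Padding with artificial markers goes back to [7]. Viewing inserted and deleted segments as separate circles is taken from Compeau [4].

## 2. The distance formula

**The diagram.** Markers found only in α are *A-markers*, and those found only in β are *B-markers*. Both kinds are called *unique*. Each marker has two *extremities*. An *adjacency* is the pair of touching extremities of two consecutive markers.

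The *diagram* is a multigraph on the 2N extremities. Its edges are the adjacencies of α, the adjacencies of β, and one edge joining the two extremities of each unique marker. All degrees are two, so it is a disjoint union of *cycles*. It is the relational diagram of [8, 9], with the dotted edges contracted and the labels spelled out.

An *α-gap* is the path between two consecutive common markers of α, running through the A-markers between them. A *β-gap* is defined likewise. Along a cycle, α-gaps and β-gaps alternate.

The unique markers on a cycle spell a cyclic word in the letters A and B. The letters that occur are the *tags* of the cycle. A cycle is *clean* if it has no tag, and *mixed* if it has both. A *transition* is a place in the cyclic word where the letter changes. If the diagram has c₀ clean cycles and t transitions in total, put

$$D=n-c_0+t/2 .$$

In the notation of [8, 9], this is n − c + Σλ(C). Indeed, λ(C) is 0 for a clean cycle, and otherwise is 1 plus half the number of transitions of C.

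**Components.** Read α in a fixed direction, called left to right. A cycle is *oriented* if a walk around it traverses α-gaps in both directions. Equivalently, one of its β-gaps joins two left extremities or two right extremities.

Two cycles C, C′ *interleave* if they have α-gaps occurring around α in the order C, C′, C, C′. The connected classes of this relation are the *components*. A component is *bad* if it has at least two α-gaps and no oriented cycle.

> **Fact A** [9]. If there is no bad component, then d(α,β) = D.
>
> **Fact B** [1, 2]. The components can be computed in O(N) time.

Removing the α-gaps of a component K cuts α into segments, the *arcs* of K. Each arc begins and ends with a common marker.

A cycle outside K *lies in* one arc, meaning that all its α-gaps do. Otherwise two of its α-gaps would separate those of K into two nonempty sets, and no cycle of K could meet both sets, so K would be disconnected. Cycles in different arcs do not interleave, so every other component also lies in one arc of K.

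**Links.** A *link* is a pair {C,C′} of cycles. It is a *loop* if C = C′.

- A link of two distinct cycles costs 2 minus the number of tags they share.
- A loop costs 0 if its cycle has at least four transitions, and 1 otherwise.

Links of cost 0 are *free*. A link *misses* a component K if both its cycles lie in the same arc of K. Otherwise it *hits* K. In particular, a link containing a cycle of K hits K, and a loop hits only its own component.

A *cover* is a set of links that hits every bad component. Let τ be the least total cost of a cover.

> **Theorem 2.** d(α,β) = D + τ.

Clearly D can be computed in linear time. Section 3 does the same for τ, so Theorem 1 follows from Theorem 2.

## 3. Computing τ

### 3.1 Covering a tree

Let T be a rooted tree in which each leaf carries a subset of the tags {A,B} and some internal nodes are *marked*. There are three *types* A, B, ∗, with weights w = (1,1,2). Every leaf *admits* type ∗, and it admits type A or B if it carries that tag. A path of a given type joins two distinct leaves that admit this type.

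The *cost* of a family of typed paths is its total weight, plus the number of marked nodes that lie on none of the paths. We want the minimum cost.

Let L(v) be the set of leaves in the subtree of v. If v has children v₁,…,v_k, put L(v,i) = L(v₁) ∪ … ∪ L(v_i). A path *exits* a set of leaves if exactly one of its ends is in the set.

**Lemma 3.** In some optimal family, each set L(v) and L(v,i) is exited by at most two paths of each type.

*Proof.* Form a tree T′ by stretching each internal node with k children into a path of k nodes. Attach the i-th child to the i-th of these nodes, and the parent to the last. Each set in the lemma is either the set of all leaves, which no path exits, or the set of leaves below an edge of T′. A path contains v in T exactly when, drawn in T′, it meets the stretched copy of v.

Take an optimal family of least total length in T′. Suppose three of its paths P₁, P₂, P₃ have the same type and use the same edge e. On either side of e, the three paths run together up to some node, and beyond that node at most one pair continues together. There are three pairs and only two sides. So some pair, say P₁ and P₂, satisfies

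$$P_1\cap P_2\subseteq P_3 .$$

Let P_i have ends a_i and b_i, with a₁ and a₂ on the same side of e. Replace P₁ and P₂ by the paths from a₁ to a₂ and from b₁ to b₂, of the same type. Discard a new path if its ends coincide.

Every node on exactly one of P₁, P₂ lies on a new path, and every node on both lies on P₃. So the cost does not increase, while the total length decreases. This is a contradiction. ∎

**Proposition 4.** The minimum cost can be computed in O(|T|) time.

*Proof.* Let Q = {0,1,2}³, with one coordinate for each type. We compute a table f_v on Q for every node v, from the leaves upwards.

For a leaf v, put f_v(s) = 0 if v admits every type whose coordinate in s is positive, and f_v(s) = ∞ otherwise.

For a node v with children v₁,…,v_k, use auxiliary tables g₀,…,g_k on Q × {0,1}. Let g₀(0,0) = 0, and let all other entries of g₀ be ∞. Put

$$g_i(s,h)=\min\big\{\,g_{i-1}(x,h')+f_{v_i}(y)+w\cdot m\,\big\}.$$

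The minimum is over x, y, m ∈ Q and h′ ∈ {0,1} such that

$$m\le x,\qquad m\le y,\qquad s=x+y-2m,\qquad h=\max(h',[y\ne0]).$$

Here inequalities are coordinatewise, and [·] is 1 if the condition holds and 0 otherwise. Finally, put

$$f_v(s)=\min\big\{\,g_k(s,1),\ \ g_k(s,0)+[v\text{ is marked}]\,\big\}.$$

This takes constant time per edge. We claim that f_root(0) is the minimum cost.

By induction, each finite value f_v(s) is realised by typed paths in the subtree of v, together with *open* paths from admitting leaves up to v, counted by s. The value is the weight of the complete paths plus the number of marked nodes of the subtree on no path, complete or open. Indeed, step i extends the y open paths from v_i up to v, and glues m of them to open paths of the same types from earlier children. The bit h records whether any path has reached v. Hence f_root(0) is the cost of an actual family.

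Conversely, take the family of Lemma 3. At step i of node v, let x, y and s count its paths that exit L(v,i−1), L(v_i) and L(v,i), respectively. Let m count its paths that join L(v,i−1) to L(v_i). These vectors lie in Q and satisfy the constraints. With these choices each path is charged once, at its highest node, and a marked node is charged exactly when it lies on no path. Hence f_root(0) is at most the minimum cost. ∎

### 3.2 From links to paths

Cut α open at a common marker. Call an arc of a component *inner* if it does not contain the cut. Each component lies in one arc of any other, so any two inner arcs are nested or disjoint.

Build a tree T with a root and with one node for each cycle, each component, and each inner arc that contains an α-gap.

- The parent of a cycle or of an inner arc is its component.
- The parent of a component is the smallest inner arc in which it lies, or the root if there is none.

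The leaves are the cycles, with their tags. The tree has O(n) nodes. Given Fact B, it is built in one scan of α with a stack of the currently open arcs.

Deleting the node K separates the leaves into the individual cycles of K and the sets of cycles lying in each arc of K. So a link of two distinct cycles hits K exactly when the tree path between them contains K.

In particular, K is hit by a free link exactly when it has a cycle with at least four transitions or lies in the smallest subtree connecting the mixed leaves. These components can be found in linear time. Mark all bad components that are not hit by a free link.

The minimum cost for T is then τ. Given a cover, turn its non-free links of distinct cycles into paths of equal weight. Every marked node on none of these paths is paid for by its own loop. Conversely, given a family of paths, take the corresponding links, all free links, and one loop for each marked node on no path. This is a cover of no greater cost.

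By Proposition 4, τ can be computed in O(N) time and space.

*Remark.* Proposition 4 also solves the cover problem exactly as posed in [8], for every tagged tree. Root the tree anywhere, mark its bad nodes, and attach to each node a new leaf carrying that node's tags. The "short paths" of [8] become the unit charges for marked nodes on no path.

## 4. The upper bound d ≤ D + τ

Erasing a marker throughout a scenario turns each step into a step of the same kind, or into no step. So adding a new common marker to α and β cannot decrease their distance. We realise each link by adding one marker.

**Lemma 5.** For any link {C,C′}, a new marker can be inserted into both α and β so that C and C′ become a single oriented cycle, all other cycles are unchanged, and D increases by the cost of the link.

*Proof.* Direct C and C′ so that each traverses some α-gap from left to right. If C = C′, use the same direction for both. Choose an α-adjacency x→y on C and a β-adjacency x′→y′ on C′. Insert a new marker z at these two places, with one extremity z₁ adjacent to x and x′, and the other extremity z₂ adjacent to y and y′.

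Removing the two chosen adjacencies from C ∪ C′ leaves two directed paths. Their starts are now joined through z₂, and their ends through z₁. We get one cycle, which runs forwards along one path and backwards along the other.

If C ≠ C′, this cycle is oriented by our choice of directions. If C = C′, it reads z₂, y, …, x′, z₁, x, …, y′. It thus moves away from z in both α-gaps next to z, so again it is oriented.

If the two paths spell the words u and v, the new cycle spells u followed by the reverse of v. Since n increases by 1, it remains to choose the adjacencies so that t/2 − c₀ changes by the cost minus 1. Note that the path between the two markers of a transition contains both an α-adjacency and a β-adjacency.

- *A free link.* Choose the adjacencies at two different transitions from A to B. Then u and v both begin with B and end with A, so t drops by 2.
- *A loop of cost 1.* Choose y = x′. Then one of the words is empty, so t and c₀ are unchanged.
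- *Distinct cycles sharing exactly one tag.* One of them spells a nonempty constant word. If the other is mixed, choose its adjacency at a transition. Then t and c₀ are unchanged.
- *Distinct cycles sharing no tag.* Choose any adjacencies. If one cycle is clean, c₀ drops by 1 and t is unchanged. Otherwise t grows by 2 and c₀ is unchanged. ∎

Take an optimal cover. For each of its links in turn, apply Lemma 5 to the current cycles that contain its two members. Skip the link if both members already belong to one cycle produced by the lemma. Merging never removes a tag, so no link becomes more expensive. We obtain chromosomes α′, β′ with D′ ≤ D + τ, in which the two members of every link belong to one oriented cycle.

Suppose the new diagram has a bad component K. It contains no cycle produced by the lemma. Along α we have only subdivided gaps and merged cycles, so K was already a bad component of the original diagram.

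Some link of the cover therefore hits K. But both members of that link now belong to one cycle outside K, so they lie in one arc of K. This is a contradiction.

Thus Fact A applies to α′ and β′, and

$$d(\alpha,\beta)\le d(\alpha',\beta')=D'\le D+\tau .$$

## 5. The lower bound d ≥ D + τ

Take a shortest scenario, of length d. We extract from it a cover of cost at most d − D.

If a copy of a marker is inserted and later deleted, erase that copy. We may thus assume that the indels insert each B-marker once, delete each A-marker once, and do nothing else.

### 5.1 Counting the steps

Following [4], keep each segment that is yet to be inserted, and each segment already deleted, as a separate circle. The adjacencies present after i steps then form a perfect matching μ_i of all 2N extremities. Every step, whether inversion or indel, replaces two edges of the matching by two others on the same four extremities.

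Call the cycles of the multigraph H_i = μ_i ∪ μ_d *circuits*, to distinguish them from the cycles of the diagram. A step either *splits* a circuit in two, *joins* two circuits, or is *neutral*, turning one circuit into one circuit. Suppose there are j joins and ν neutral steps, and that H₀ has q circuits. Since H_d has N circuits,

$$d=N-q+2j+\nu .$$

Delete from the diagram the N − n edges that represent unique markers. What remains is the c₀ clean cycles and N − n paths, which we call *strands*. Exactly t strands are *mixed*, with one end at an A-marker and the other at a B-marker. The other strands are *pure*.

The graph H₀ consists of the clean cycles, the strands, and the adjacencies of the separate circles, which we call *closing edges*. A closing edge joins two A-extremities or two B-extremities.

Let Z range over the circuits of H₀ that contain strands. Say Z has p_Z pure strands and t_Z mixed strands, and note that t_Z is even. Then N − q = n − c₀ + Σ(p_Z + t_Z − 1), and so

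$$d-D=2j+\nu+\sum_Z\big(p_Z+t_Z/2-1\big).\tag{1}$$

### 5.2 The links

Write C(a) for the cycle of the diagram that contains the extremity a. Choose the following links.

- **(L1)** All free links.
- **(L2)** For each join, removing edges ab and a′b′, the link {C(a),C(a′)}. It costs at most 2.
- **(L3)** For each neutral step, removing edges ab and a′b′, the loop at C(a). It costs at most 1.
- **(L4)** Going around each circuit Z, the link from the cycle of each pure strand to the cycle of the next strand. If t_Z = 0, omit one of these links.

The cycles of consecutive strands share a tag, so each link in (L4) costs at most 1. A circuit Z contributes at most p_Z + t_Z/2 − 1 such links. By (1), the total cost is at most d − D.

### 5.3 The links form a cover

Suppose that all these links miss a bad component K. Partition the extremities into *zones*. One zone, X, consists of the extremities on cycles of K. Each arc of K gives another zone, consisting of the extremities on cycles lying in that arc. Every chosen link stays within one zone, and none contains a cycle of K.

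**Claim 1.** Every circuit of every H_i lies within one zone. Every step that involves X is a split.

The links (L4) connect the cycle of each strand of Z to a mixed cycle, or, if t_Z = 0, connect all these cycles to each other. The links (L1) connect all mixed cycles. So each circuit of H₀ lies in one zone. By (L2), joins preserve this property, and the other steps preserve it trivially. By (L2) and (L3), no join or neutral step involves X.

**Claim 2.** The set X has a 2-colouring in which the two ends of each arc of K, of each unique marker in X, and of each edge of every μ_i in X have different colours.

Colour the extremities of common markers "left" or "right" according to α. The ends of an arc then differ. Since K has no oriented cycle, the ends of each gap of K also differ. A gap has an odd number of edges, so this colouring extends to a proper colouring of the cycles of K.

Next consider the closing edges in X. A pure strand in X is the only strand of its circuit, since otherwise a link in (L4) would contain its cycle. It has an odd number of edges, so its closing edge joins different colours.

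By (L1), K has at most one mixed cycle, and such a cycle has only two mixed strands. So at most one closing edge between A-extremities of X remains to be checked. The closing edges match these extremities perfectly, and exactly half of them have each colour. Hence the last edge also joins different colours. The same holds for B.

Thus H₀ is properly coloured on X. A split cuts a circuit into two paths of odd length and closes each of them, so it keeps the colouring proper. By Claim 1, every H_i is properly coloured on X.

**Claim 3.** No inversion of the scenario cuts an adjacency in X.

Walk around the current chromosome and list the extremities that belong to X. Any two consecutive entries are the ends of an adjacency, of a unique marker, or of an arc of K. To see this, note that adjacencies and unique markers stay within zones. So the walk can enter or leave the zone of an arc only through the first or last marker of that arc. Having entered through one, it must leave through the other.

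By Claim 2, the colours in the list alternate. Every entry belongs to exactly one adjacency in X, so all these adjacencies are read with the same colour first.

By Claim 1, an inversion that cuts one adjacency in X cuts two, say ab and a′b′ in reading order. It creates the adjacency aa′, whose ends have the same colour. This contradicts Claim 2 and proves Claim 3.

**Conclusion.** In every chromosome of the scenario, a gap between consecutive common markers lies within one zone. Indels do not change the ends of a gap, and by Claim 3 no inversion cuts a gap in X. So each α-gap of K has the same two ends as a β-gap.

These two gaps form a cycle with a single α-gap. Such a cycle interleaves with nothing, so it cannot belong to a bad component. This contradiction shows that the links form a cover.

Hence τ ≤ d − D. Together with Section 4 this proves Theorem 2, and with Section 3 it proves Theorem 1. ∎
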